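\documentclass[a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{\bf\large A short proof of the one-point function estimate\\
for loop-erased random walk in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Shiraishi found the asymptotics, along dyadic scales and with a power-law
error, of the probability that three-dimensional loop-erased random walk visits a
given point. We give a shorter proof. We compare the probability of visiting a point
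with that of visiting a mesoscopic ball, to which Kozma's scaling limit theorem
applies directly. The comparison is proved in full from standard estimates for simple
random walk.
\end{abstract}

\section{Introduction}
\subsection{Background and main result}

Erasing the loops of a simple random walk in the order in which they close gives a
self-avoiding path, Lawler's loop-erased random walk (LERW) \cite{L80}. This paper is
about its one-point function, the probability that a given site lies on the path.

In the plane, Kenyon \cite{Ken} computed the decay exponent of this probability, and
Bene\v s, Lawler and Viklund \cite{BLV} obtained sharp asymptotics. In three
dimensions the value of the exponent is unknown. Kozma \cite{Koz} constructed the
scaling limit, and the work of Shiraishi \cite{S}, with earlier bounds of Lawler
\cite{L99}, gives an exponent $\alpha\in[\frac13,1)$ such that
\begin{equation}\label{alpha}
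P(z\in\gamma^\infty)=|z|^{-1-\alpha+o(1)}\qquad\text{as }|z|\to\infty .
\end{equation}
Here $\gamma^\infty$ is the loop-erasure of an infinite simple random walk on $\Z^3$
started at $0$.

Li and Shiraishi \cite{LS} sharpened \eqref{alpha} as follows. Let $\D$ be the open
unit ball of $\mathbb R^3$. Let $\gamma_n$ be the loop-erasure of a simple random walk
from $0$ stopped on leaving $2^n\D$. For $x\in\D\setminus\{0\}$, choose a lattice
point $x_n$ nearest to $2^nx$, and put
\[
a_{n,x}=P(x_n\in\gamma_n),\qquad d_x=\min\{|x|,1-|x|\}.
\]

\begin{thm}[Theorem 1.1 of \cite{LS}]\label{main}
There are universal constants $c,\delta>0$, and numbers $c_x>0$, such that for all
$n\ge1$ and $x\in\D\setminus\{0\}$,
\begin{equation}\label{goal}
a_{n,x}=c_x\,2^{-(1+\alpha)n}\big\{1+O\big(d_x^{-c}2^{-\delta n}\big)\big\}.
\end{equation}
Moreover, $c_x\asymp|x|^{-1-\alpha}$ for $|x|\le\frac12$ and
$c_x\asymp(1-|x|)^{1-\alpha}$ for $|x|\ge\frac12$. All implicit constants are
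universal.
\end{thm}

Our purpose is to give a simpler proof of this theorem. The proof in \cite{LS}
expresses $a_{n,x}$ through the probability that a LERW and a simple random walk avoid
each other. It moves their starting points apart using tilted versions of Lawler's
coupling \cite{L20}, loop soups, and the theory of escape probabilities in
\cite{Mas,S}. It then replaces the simple random walk by a Wiener sausage, by strong
approximation and a hittability estimate for LERW. Finally it follows the constants
through Kozma's proof in a domain with a shrinking hole. The extension to non-dyadic
scales in \cite{HLS} builds on that argument.

None of these ingredients is used below. Apart from textbook facts, our one input is
Kozma's rate of convergence in the unit ball (Theorem \ref{kozma}), on which \cite{LS}
also rests. We use \eqref{alpha} only to identify the exponent that the proof
produces. The recent construction of the scaling limit in \cite{CLS} gives no rate, so
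it cannot take the place of \cite{Koz} here. The sharp asymptotics of the
non-intersection probability, Theorem 1.2 of \cite{LS}, are neither needed nor
reproved.

\subsection{A few words on the proof}

\begin{itemize}
\item Take $r\approx2^{(1-q)n}$ with $q$ small. We show that $a_{n+1,x}/a_{n,x}$
hardly changes if ``visits the point'' is replaced, in both probabilities, by ``visits
the ball of radius $s$ around the point'', for any $s\le r$.

\item Integrating over $s$ gives the expectation of a Lipschitz function of the
distance from the point to the path. By Kozma's theorem, the resulting ratio is almost
unchanged when all lengths are doubled. So consecutive ratios $a_{n+1,x}/a_{n,x}$ are
exponentially close, which gives \eqref{goal}.

\item For the first step, we cut the path into an inner piece and two outer pieces.
Joining the pieces is a question about simple random walk, and only the positions of
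their tips have to be controlled. Badly placed tips are rare, because a walk in three
dimensions seldom comes near a given point or segment. A Doeblin argument then shows
that the inner piece forgets the domain.
\end{itemize}

Several of the ideas come from earlier work. Comparing consecutive ratios at a
mesoscopic scale through Kozma's theorem is the scheme of \cite{LS}. Ratio limits
between microscopic and mesoscopic events are used for percolation in
\cite{GPS,DGLZ}. For LERW, points are compared with boxes and balls in
\cite{LS2,HLS}, which use the results of \cite{LS}; we argue in the other direction.
Proposition \ref{mix} is a variant of the main theorem of \cite{L20}, and only its
short proof is claimed as new. The two geometric series in Section \ref{sec:qm} adapt
the separation arguments of Kesten \cite{Kes} and Lawler \cite{L96}. The contraction
in Section \ref{sec:mix} is of the kind used for chains with complete connections
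\cite{DF}.

Section \ref{sec:pre} contains notation and preliminary estimates. Section
\ref{sec:one} deduces Theorem \ref{main} from two propositions, which are proved in
Sections \ref{sec:four} and \ref{sec:five}.

\section{Notation, conventions and basic facts on LERW}\label{sec:pre}
\subsection{Notation and conventions}

Constants $c,C,\delta$ are positive and may change from line to line. They are
universal unless a dependence is indicated. ``Large'' means larger than a universal
constant, and a \emph{dyadic} number is a power of two. We write
\[
B(z,r)=\{y\in\Z^3:|y-z|<r\},\qquad Q_r=\{y\in\Z^3:\|y\|_\infty<r\},
\]
and $\partial A$ for the outer vertex boundary of $A\subset\Z^3$. For an integer $r$,
the set $\partial Q_r$ consists of the lattice points in the open faces of
$[-r,r]^3$.

A nearest-neighbour walk $\omega$ with $k$ steps has \emph{weight} $6^{-k}$, and
$\omega^\circ$ denotes $\omega$ without its first and last entries. We abbreviate
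self-avoiding path to SAP, and identify a path with its set of vertices when
convenient. Simple random walk is denoted by $S$, and its Green's function in $A$ by
$G_A$.

For $a\ne b$, let $H_A(a,b)=H_A(b,a)$ be the total weight of the walks $\omega$ from
$a$ to $b$ with $\omega^\circ\subset A$. If $a,b\in A$, this is $G_A(a,b)$. If
$a\in A$ and $b\notin A$, it is the probability of leaving $A$ at $b$. We also put
\[
H_A(a,\infty)=P^a\big(S[1,\infty)\subset A\big),\qquad
\Esc_V(a)=H_{\Z^3\setminus V}(a,\infty).
\]

We use freely the Harnack inequality, gambler's ruin estimates in slabs and annuli,
the bound $G_A(y,z)\le C/|y-z|$, and
\begin{equation}\label{green}
G_{B(0,R)}(0,z)\asymp|z|^{-1}-R^{-1}\qquad\text{when $|z|$ and $R-|z|$ are large};
\end{equation}
see \cite[Chapters 4--6]{LL}. For $1\le\eps L\le L/10$, the $\eps L$-neighbourhood of
a point has capacity at most $C\eps L$, and that of a segment of length $2L$ has
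capacity at most $CL/\log(1/\eps)$. (Both follow from
$\mathrm{cap}(V)\le|V|/\min_{y\in V}\sum_{y'\in V}G_{\Z^3}(y,y')$.) A walk started at
distance $cL$ or more from these sets therefore hits them with probability at most
\begin{equation}\label{polar}
C\eps\qquad\text{and}\qquad C/\log(1/\eps),\qquad\text{respectively.}
\end{equation}

A \emph{Harnack chain} in $U$ is a sequence of balls, each meeting the next, whose
doubles lie in $U$. Along a chain of $k$ balls, a nonnegative harmonic function on $U$
varies by a factor of at most $C^k$.

\subsection{The weight of a self-avoiding path}

Let $\mathfrak m$ be the unrooted random walk loop measure. The mass that it gives to
a loop is at most the weight of that loop. For finite $V\subset A$ put
\[
w_A(V)=6^{-|V|}\exp\big(\mathfrak m\{\text{loops in $A$ that meet $V$}\}\big),
\]
and put $w_A(V)=0$ if $V\not\subset A$. Clearly $w_A(V)$ increases with $A$, and for
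disjoint $V,V'$,
\begin{equation}\label{prod}
w_A(V\cup V')=w_A(V)\,w_{A\setminus V}(V')\le w_A(V)\,w_A(V').
\end{equation}

We need three forms of the standard formula for loop-erasure
\cite[Section 9.5]{LL}. First, the loop-erasure $\gamma$ of a walk stopped on leaving
a finite set $D$ takes each of its possible values $\lambda$ with probability
\begin{equation}\label{law}
P(\gamma=\lambda)=w_D(\lambda\cap D).
\end{equation}
Second, let $a,b\notin A$ be distinct. The walks counted by $H_A(a,b)$ with
loop-erasure $\beta$ have total weight $w_A(\beta^\circ)/6$. Summing over the SAPs
$\beta$ from $a$ to $b$ gives
\begin{equation}\label{bridge}
\sum_\beta w_A(\beta^\circ)=6H_A(a,b).
\end{equation}
Third, let $\lambda$ be a SAP from $a\notin A$ to $a'$, and let $b\notin\lambda$ be a
vertex or $\infty$. The walks counted by $H_A(a,b)$ whose loop-erasure begins with
$\lambda$ have total weight
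\begin{equation}\label{start}
w_A(\lambda\setminus\{a\})\,H_{A\setminus\lambda}(a',b).
\end{equation}

The following bound on the effect of long loops is well known; see for instance
\cite{L20}.

\begin{lem}\label{loops}
Let $r\ge1$ and $t\ge2r$ be integers, and let $V\subset A\cap[-r,r]^3$. Then
\[
w_{A\cap Q_t}(V)\le w_A(V)\le e^{Cr/t}\,w_{A\cap Q_t}(V).
\]
\end{lem}
\begin{proof}
We must bound the mass of the loops that meet both $[-r,r]^3$ and $\partial Q_t$. For
$y,y'\in\partial Q_t$, let $M(y,y')$ be the probability that a walk from $y$ hits
$[-r,r]^3$ and then leaves $Q_t$ at $y'$. The row sums of $M$ are at most $1-c$, and
$M(y,y')\le C(r/t)H_{Q_t}(0,y')$ by the Harnack inequality. Each of our loops,
suitably rooted, is a concatenation of $k\ge1$ such trips. So their mass is at most
$\sum_{k\ge1}\mathrm{tr}\,M^k\le C(r/t)\sum_{k\ge1}(1-c)^{k-1}$.
\end{proof}

\subsection{Leaving an exposed tip}

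A walk that has to avoid an obstacle in a half-space is likely to move away from that
half-space. Statements of this kind appear in \cite{Mas,S,L20}, and the reflection
below is taken from \cite{Mas}.

\begin{lem}\label{tip}
There is an integer $t_0$ such that the following holds for all integers $t\ge t_0$.
Let $T=u+Q_t$, let $e$ be a unit lattice vector, and let $p=u+\lfloor3t/4\rfloor e$.
Suppose that
\[
\{y\in T:(y-u)\cdot e>0\}\subset A\subset T\setminus\{u\}.
\]
Let $\mathcal E$ be the probability that a walk from $u$ stays in $A$ from time $1$
until it leaves $T$. Then $H_A(u,p)\ge c\,\mathcal E/t$, and the walk reaches
$B(p,t/10)$ within $A$ with probability at least $c\,\mathcal E$.
\end{lem}
\begin{proof}
Take $u=0$ and $e=(1,0,0)$. Choose $\chi:\Z^3\to[0,1]$, equal to $0$ on $Q_{t/8}$ and
to $1$ off $Q_{t/4}$, with discrete Laplacian $O(t^{-2})$. Dynkin's formula for
$\chi(S)$, at the first positive time outside $A$, gives
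\[
\mathcal E\le Ct^{-2}\sum_{y\in A\cap Q_{t/2}}H_A(0,y).
\]
Reflect a walk after its last visit to the plane $\{y_1=0\}$. This shows that the
terms with $y_1<0$ contribute no more than those with $y_1>0$.

Now let $0\le k<t/2$ and $T_k=\{y\in T:y_1>k\}$. By gambler's ruin,
$H_{T_k}(y,p)\ge ct^{-2}$ for $y\in Q_{t/2}$ with $y_1=k$. Decomposing at the last
visit to the plane $\{y_1=k\}$, we get
\[
H_A(0,p)\ge ct^{-2}\sum_{y\in A\cap Q_{t/2},\ y_1=k}H_A(0,y).
\]
Summing over $k$ gives the first claim. The second follows from it, since a walk
entering $B(p,t/10)$ makes at most $C/t$ visits to $p$ on average.
\end{proof}

\subsection{Ball-hitting probabilities and the scaling limit}

The next result is Kozma's \cite[Theorems 5 and 6]{Koz}. Its formulation for the unit
ball, as a power-law bound in the L\'evy metric, is recorded in
\cite[Section 2.5]{HLS}. We apply it only when $K$ is a ball.

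\begin{thm}[Kozma]\label{kozma}
There are $c_0\in(0,1]$ and $C_0<\infty$ such that for all $l,m\ge n\ge1$ and all
closed $K\subset\D$,
\[
P\big(2^{-l}\gamma_l\cap K\ne\emptyset\big)\le
P\big(\dist(2^{-m}\gamma_m,K)\le C_02^{-c_0n}\big)+C_02^{-c_0n}.
\]
\end{thm}

To make this error multiplicative, a crude lower bound is enough. Let $P_R$ be the law
of the loop-erasure $\gamma$ of a walk from $0$ stopped on leaving $B(0,R)$. For
$z\in B(0,R)$ put
\[
\Delta=\Delta(R,z)=\min\{|z|,R-|z|\}.
\]

\begin{lem}\label{crude}
There is $\kappa_0\ge1$ such that
$P_R\big(\gamma\cap B(z,L)\ne\emptyset\big)\ge c\,(L/R)^{\kappa_0}$ for all large
$L\le\Delta$.
\end{lem}
\begin{proof}
Let $\Sigma=\partial B(0,|z|)\setminus B(z,L)$, a sphere with a hole. If the walk
avoids $\Sigma$, then $\gamma$ passes through the hole. Let $h(y)$ be the probability
that a walk from $y$ leaves $B(0,R)$ before hitting $\Sigma$. By gambler's ruin,
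$h\ge c$ near the point $z+\Delta z/(2|z|)$. The segment from this point to $0$ is
covered by a Harnack chain in $B(0,R)\setminus\Sigma$ of at most $C\log(2R/L)$ balls,
the ball at $y$ having radius $c(L+|y-z|)$. Hence $h(0)\ge c(L/R)^{\kappa_0}$.
\end{proof}

\section{The one-point function}\label{sec:one}
\subsection{Two key propositions}

The first proposition allows us to exchange a point for any set of mesoscopic size. It
is proved in Section \ref{sec:five}.

\begin{prop}\label{ratio}
Fix $q\in(0,1)$. Let $r$ be dyadic and sufficiently large, and suppose that
$\Delta(R_i,z_i)\ge r^{1+q}$ for $i=1,2$. Then for every nonempty $V\subset Q_r$,
\[
\frac{P_{R_1}\big(\gamma\cap(z_1+V)\ne\emptyset\big)}
     {P_{R_2}\big(\gamma\cap(z_2+V)\ne\emptyset\big)}
=\frac{P_{R_1}(z_1\in\gamma)}{P_{R_2}(z_2\in\gamma)}\big\{1+O(r^{-\delta})\big\}.
\]
The threshold for $r$, the exponent $\delta>0$ and the implicit constant depend only
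on $q$.
\end{prop}

The second, proved in Section \ref{sec:four}, will give the bounds on $c_x$. Let
$\Lambda$ be the largest dyadic number not exceeding $\Delta/10$.

\begin{prop}\label{upto}
There is a positive function $J$ such that
$P_R(z\in\gamma)\asymp G_{B(0,R)}(0,z)\,J(\Lambda)$ whenever $\Delta$ is large.
\end{prop}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{ratio} and \ref{upto}]
Fix $q=c_0/(2\kappa_0+2)$ and a large $n_0$. Call $n$ \emph{admissible} if $n\ge n_0$
and $2^{-qn/2}\le d_x$. We write $\simeq$ for equality up to a factor
$1+O(2^{-\delta n})$, with universal constants. Put $b_n=a_{n+1,x}/a_{n,x}$ and
\[
h_l(t)=\int_0^tP\big(\gamma_l\cap B(x_l,s)\ne\emptyset\big)\,ds
=E\big[(t-\dist(x_l,\gamma_l))_+\big].
\]

Let $n$ be admissible and $r=2^{\lfloor(1-q)n\rfloor}$. For $l\ge n$ we have
$\Delta(2^l,x_l)\ge2^nd_x-1\ge(2r)^{1+q/2}$. Apply Proposition \ref{ratio}, with $q/2$
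in place of $q$, to $V=B(0,s)$, and integrate over $s$. This gives
\begin{equation}\label{swap}
b_n\simeq\frac{h_{n+1}(r)}{h_n(r)},\qquad
b_{n+1}\simeq\frac{h_{n+2}(2r)}{h_{n+1}(2r)}.
\end{equation}
Next, for $\tau<d_x$,
\[
2^{-l}h_l(2^l\tau)=\int_0^\tau P\big(\dist(x,2^{-l}\gamma_l)\le s\big)\,ds+O(2^{-l}).
\]
By Theorem \ref{kozma}, the integral changes by $O(2^{-c_0l})$ when $l$ is replaced by
$l+1$. Take $l\in\{n,n+1\}$ and $\tau=2^{-l}r$. Using also Lemma \ref{crude} with
$L=r/2$, we obtain
\[
|h_{l+1}(2r)-2h_l(r)|\le C2^{(1-c_0)n},\qquad
h_l(r)\ge cr(2^{-n}r)^{\kappa_0}\ge c2^{(1-c_0/2)n}.
\]
Thus $h_{l+1}(2r)\simeq2h_l(r)$, and \eqref{swap} yields $b_{n+1}\simeq b_n$.

The errors are summable, so $b_n\simeq\lambda_x$ for some $\lambda_x>0$. Summing once
more, we find $c_x>0$ such that
\begin{equation}\label{geom}
a_{n,x}\simeq c_x\lambda_x^n\qquad\text{for all admissible }n.
\end{equation}

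We now identify $\lambda_x$ and bound $c_x$. Comparing \eqref{geom} for
$x=(\frac12,0,0)$ with Proposition \ref{upto} shows that
$J(\Lambda)\asymp\Lambda^{-\alpha'}$ for some real $\alpha'$ and all large $\Lambda$.
By \eqref{green}, whenever $\Delta$ is large,
\[
P_R(z\in\gamma)\asymp\big(|z|^{-1}-R^{-1}\big)\Delta^{-\alpha'}.
\]
As $R\to\infty$, the left side tends to $P(z\in\gamma^\infty)$ by transience. So
$\alpha'=\alpha$. Taking instead $(R,z)=(2^n,x_n)$ and letting $n\to\infty$ gives
\[
\lambda_x=2^{-1-\alpha},\qquad c_x\asymp\frac{1-|x|}{|x|}\,d_x^{-\alpha}.
\]
This proves the bounds on $c_x$, and \eqref{goal} for admissible $n$.

If $n$ is not admissible, then $2^n\le Cd_x^{-2/q}$. Since $a_{n,x}\le1$ and
$c_x\ge cd_x$, the relative error in \eqref{goal} is then at most
$Cd_x^{-1}2^{2n}\le Cd_x^{-1-6/q}2^{-n}$.
\end{proof}

\section{Quasi-multiplicativity}\label{sec:four}
\subsection{Setup and statement}

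From now on we translate $z$ to the origin. Thus $\gamma$ runs from $o=-z$ to the
boundary of $D=B(o,R)$. We assume that $\Delta$ is large. Note that the cube
$[-2\Lambda,2\Lambda]^3$ lies within distance $0.35\Delta$ of $0$.

\medskip\noindent{\bf Inner pieces.}
A \emph{strand at scale} $r\in\mathbb N$ is a SAP $\eta$ from $u\in\partial Q_r$ to
$v\in\partial Q_r$ with $\emptyset\ne\eta^\circ\subset Q_r$. We call $u,v$ its
\emph{tips}. We write $\eta\prec\gamma$ if $\eta$ is an oriented subpath of $\gamma$.
On this event, for $r\le s\le\Lambda$, there is a unique strand $\eta_s$ at scale $s$
with $\eta\prec\eta_s\prec\gamma$. Put
\[
f(\eta)=w_{\Z^3}(\eta)\,\Esc_\eta(u)\,\Esc_\eta(v),\qquad
\In_s(\eta)=\sum_{\eta'\succ\eta}f(\eta'),
\]
where $\eta'$ ranges over the strands at scale $s$. These quantities do not depend on
$D$.

\medskip\noindent{\bf Outer pieces.}
Let $L\le\Lambda$ be dyadic. An \emph{outer pair at scale} $L$ is a pair
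$\xi=(\xi^1,\xi^2)$ of disjoint SAPs, started at $o$ and at a point of $\partial D$
respectively, which then stay in $D$ and end at their first visits to $\partial Q_L$.
Their endpoints $a,b$ are the \emph{tips} of $\xi$. If $\gamma$ enters $Q_L$, cutting
it at its first and last visits to $\partial Q_L$ gives an outer pair and a
\emph{middle part} from $a$ to $b$. Put
\[
g(\xi)=w_D(\xi\cap D)\,H_{D\setminus\xi}(a,0)\,H_{D\setminus\xi}(b,0),\qquad
\Out_L=\sum_\xi g(\xi).
\]
For $0<\eps\le\frac1{10}$, call $\xi$ \emph{$\eps$-separated} if its tips are at
distance at least $\eps L$ from each other and from the edges of $[-L,L]^3$. Let
$\Out_L^\eps$ be the contribution of these pairs to $\Out_L$.

\begin{prop}\label{qm}
Let $r\le\Lambda/16$ be large and dyadic. There is a set $\mathcal S$ of outer pairs
at scale $8r$, with $\sum_{\xi\in\mathcal S}g(\xi)\ge\frac12\Out_{8r}$, such that the
following hold for every strand $\eta$ at scale $r$.
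\begin{itemize}
\item[(a)] $P(\eta\prec\gamma)\asymp\In_{2r}(\eta)\,\Out_{8r}
\asymp\In_{2r}(\eta)\,\Out_{16r}>0$.
\item[(b)] $P(\gamma\setminus\eta_{2r}\text{ meets }Q_t\mid\eta\prec\gamma)\le Ct/r$
for $1\le t\le r$.
\item[(c)] For $\xi\in\mathcal S$, the probability that $\eta\prec\gamma$, that
$\gamma$ has outer pair $\xi$, and that its middle part lies in $Q_{16r}$ is at least
$c\,\In_{2r}(\eta)\,g(\xi)$.
\end{itemize}
\end{prop}

We prove this in Section \ref{sec:qm}, after three lemmas.

\subsection{Joining an inner piece to an outer pair}

\begin{lem}\label{glue}
Let $\eta$ be a strand at a large scale $r$, and $\xi$ an outer pair at scale
$L\ge2r$. Let $E$ be the event that $\eta\prec\gamma$ and $\gamma$ has outer pair
$\xi$.
\begin{itemize}
\item[(i)] $P(E)\le Cf(\eta)g(\xi)$.
\item[(ii)] If $L=2r$ and $1\le t\le r/2$, then
$P(E,\ \gamma\setminus\eta\text{ meets }Q_t)\le C(t/r)f(\eta)g(\xi)$.
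\item[(iii)] There is a universal $\kappa$ such that, if $\xi$ is $\eps$-separated and
$L\ge C_\eps$, then
\[
P(E,\ \text{the middle part lies in }Q_{2L})\ge
c_\eps\big(|u-v|/L\big)^\kappa f(\eta)g(\xi).
\]
\end{itemize}
\end{lem}
\begin{proof}
Let $A=D\setminus(\xi\cup\eta)$. A path in $E$ is specified by disjoint SAPs $\beta_1$
from $a$ to $u$ and $\beta_2$ from $v$ to $b$. By \eqref{prod} and \eqref{law}, its
probability is
\[
w_D(\xi\cap D)\;w_{D\setminus\xi}(\eta)\;w_A(\beta_1^\circ\cup\beta_2^\circ).
\]
The second factor is comparable to $w_{\Z^3}(\eta)$, by Lemma \ref{loops}. The third
is at most $w_A(\beta_1^\circ)w_A(\beta_2^\circ)$, and at least
$w_{U_1}(\beta_1^\circ)w_{U_2}(\beta_2^\circ)$ for any disjoint $U_1,U_2\subset A$. In
view of \eqref{bridge}, it remains to compare weights of walks from $u$ to $a$ with
\[
X=\Esc_\eta(u)\,H_{D\setminus\xi}(a,0).
\]
The walks from $v$ to $b$ are treated in the same way.

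(i) A walk from $u$ reaches $\partial Q_{3L/4}$ before returning to $\eta$ with
probability at most $C\,\Esc_\eta(u)$, since from there it avoids $\eta$ forever with
probability at least $c$. By the Harnack inequality,
$H_{D\setminus\xi}(y,a)\le CH_{D\setminus\xi}(0,a)$ whenever $\|y\|_\infty\le3L/4$.
Hence $H_A(u,a)\le CX$.

(ii) One of $\beta_1,\beta_2$ meets $Q_t$, say $\beta_1$, and then so does every walk
with loop-erasure $\beta_1$. By Lemma \ref{tip}, with $e$ the outward normal at $u$, a
walk from $u$ leaves $u+Q_{r/4}$ before returning to $\eta$ with probability at most
$C\,\Esc_\eta(u)$. It then hits $Q_t$ with probability at most $Ct/r$. By the Harnack
bound in (i), the walks counted by $H_A(u,a)$ that meet $Q_t$ have weight at most
$C(t/r)X$.

(iii) Let $\ell=|u-v|$, and suppose first that $\ell\ge10t_0$. Apply Lemma \ref{tip}
at $u$, in the cube $T_u=u+Q_{\lfloor\ell/10\rfloor}$, with the outward normal $e_u$.
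Apply it also at $a$, in the cube $T_a=a+Q_{\lfloor\eps L/10\rfloor}$, with the inward
normal; this is allowed because $a$ is far from the edges. Denote the resulting points
by $p_u,p_a$ and the probabilities by $\mathcal E_u,\mathcal E_a$. We have
$\Esc_\eta(u)\le\mathcal E_u$ and $H_{D\setminus\xi}(a,0)\le C\mathcal E_a/L$.
Therefore
\begin{equation}\label{ends}
\begin{gathered}
P^u\big(S\text{ reaches }B(p_u,\ell/100)\text{ within }A\cap T_u\big)
\ge c\,\Esc_\eta(u),\\
H_{A\cap T_a}(p_a,a)\ge c\,H_{D\setminus\xi}(a,0).
\end{gathered}
\end{equation}
Do the same at $v$ and $b$.

We now link $p_u$ to $p_a$ and $p_v$ to $p_b$. Let $\Pi$ be the plane bisecting the
segment $[u,v]$; it separates $T_u$ from $T_v$. From $p_u$, follow the ray
$p_u+s\big(e_u+(u-v)/\ell\big)$, $s\ge0$, until its sup-norm equals $3L/4$. Since
$e_u\cdot(u-v)\ge0$, the point with parameter $s$ is at distance at least $c(\ell+s)$
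from both $[-r,r]^3$ and $\Pi$. So this piece of the ray is covered by a Harnack chain
of at most $C\log(2L/\ell)$ balls, outside $[-r,r]^3$ and on $u$'s side of $\Pi$.
Repeat this from $p_v$, with $u$ and $v$ exchanged. The two rays end at distance at
least $cL$ from each other. Continue them to $p_a$ and $p_b$ along disjoint tubes in
$Q_L\setminus Q_{0.7L}$ of radius $c_\eps L$, using at most $C_\eps$ further balls.

Let $U_1$ be the union of $A\cap T_u$, $A\cap T_a$ and the doubled balls of the first
chain, and define $U_2$ likewise. If the constants in the radii are small enough,
these are disjoint subsets of $A\cap Q_{2L}$. By \eqref{ends} and the Harnack
inequality for $H_{U_1}(\cdot,a)$,
\[
H_{U_1}(u,a)\ge c_\eps(\ell/L)^CX ,
\]
where the exponent $C$ does not depend on $\eps$. This proves (iii) in this case.

If $\ell<10t_0$, choose a unit lattice vector $e'$ with $e'\cdot(u-v)\ge\ell/2$.
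Replace $T_u$ by the path from $u$ that takes $t_0$ steps in direction $e_u$ and then
$t_0$ steps in direction $e'$, and let $p_u$ be its endpoint. This path stays outside
$[-r,r]^3$ and on $u$'s side of $\Pi$, and $p_u$ is at distance at least $t_0/2$ from
both. The walk follows the path with probability $6^{-2t_0}\ge c\,\Esc_\eta(u)$. Do
the same at $v$ and proceed as before.
\end{proof}

\subsection{Changing the scale}

Put $\theta_\eps=C/\log(1/\eps)$, with $C$ a large universal constant.

\begin{lem}\label{step}
\begin{itemize}
\item[(i)] Let $\eta$ be a strand at scale $r$, and let $s>r$ be an integer. Then
$\In_s(\eta)\le f(\eta)$. The strands whose tips are less than $\eps(s-r)$ apart
contribute at most $\theta_\eps f(\eta)$ to $\In_s(\eta)$.
\item[(ii)] For large dyadic $L<\Lambda$, we have $\Out_L\le\Out_{2L}$ and
$\Out_L\le\Out_L^\eps+\theta_\eps\Out_{2L}$.
\end{itemize}
\end{lem}
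\begin{proof}
(i) A strand $\eta'\succ\eta$ at scale $s$ is obtained by attaching SAPs
$\lambda^1,\lambda^2$ at $u,v$. Call their endpoints $u',v'$. With
$A=\Z^3\setminus\eta$, \eqref{prod} gives
\begin{equation}\label{dom}
\frac{f(\eta')}{f(\eta)}\le
\frac{w_A(\lambda^1\setminus\{u\})H_{A\setminus\lambda^1}(u',\infty)}{H_A(u,\infty)}
\cdot
\frac{w_A(\lambda^2\setminus\{v\})H_{A\setminus\lambda^2}(v',\infty)}{H_A(v,\infty)}.
\end{equation}
Take two \emph{independent} walks from $u$ and $v$, conditioned never to return to
$\eta$. By \eqref{start}, the right side of \eqref{dom} is the probability that their
loop-erasures, stopped on $\partial Q_s$, are $\lambda^1$ and $\lambda^2$. This proves
the first claim.

For the second claim we may assume $\eps(s-r)>1$, because the tips of a strand are
distinct. Given $u'$, the second walk has to hit $B(u',\eps(s-r))$. This walk is an
$h$-process with $h$ harmonic in $B(u',s-r)$, and $h$ is comparable to a constant on
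$B(u',(s-r)/2)$. Stop the walk when it enters the latter ball. By \eqref{polar}, the
probability in question is at most $C\eps$.

(ii) Every outer pair $\xi'$ at scale $L$ extends a unique outer pair $\xi$ at scale
$2L$. Inequality \eqref{dom} holds for $g(\xi')/g(\xi)$, with $A=D\setminus\xi$, with
$a,b$ in place of $u,v$, and with $0$ in place of $\infty$. This gives the first
claim. The two independent walks are now $h$-processes for $h=G_A(\cdot,0)$, and
$h\asymp1/L$ on $\partial Q_{3L/2}\cup\partial Q_L$.

If $\xi'$ is not $\eps$-separated, then $\eps L>1$, and one of the walks visits
$\partial Q_L$ within distance $\eps L$ of an edge, or of the tip produced by the
other walk. Stop that walk on $\partial Q_{3L/2}$. By \eqref{polar}, this event has
probability at most $\theta_\eps$.
\end{proof}

\begin{lem}\label{top}
$c\,G_D(o,0)\le\Out_\Lambda^{1/10}\le\Out_\Lambda\le G_D(o,0)$.
\end{lem}
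\begin{proof}
Let $U_1,U_2\subset D$ contain $Q_\Lambda$, with $o\in U_1$. Sum separately over the
possible paths $\xi^1$ and $\xi^2$ at scale $\Lambda$. By \eqref{start} and the
identity $w_{U_1}(\{o\})=G_{U_1}(o,o)/6$,
\begin{align*}
\sum_{\xi^1}w_{U_1}(\xi^1)H_{U_1\setminus\xi^1}(a,0)&=\tfrac16G_{U_1}(o,0),\\
\sum_{\xi^2}w_{U_2}(\xi^2\cap D)H_{U_2\setminus\xi^2}(b,0)
&=P^0(S\text{ leaves $U_2$ at a point of }\partial D).
\end{align*}
If $U_1=U_2=D$, then $g(\xi)$ is at most the product of the two summands. This gives
the upper bound.

For the lower bound, let $B_1=B(o,|o|-\Delta/2)$ and
$B_2=D\setminus B(o,|o|+\Delta/2)$. Join $B_1$ and $B_2$ to the centres of two
opposite faces of $Q_\Lambda$ by disjoint tubes of radius $c\Lambda$ and length at
most $C\Lambda$. Let $U_i$ be the union of $B_i$, its tube and $Q_\Lambda$, so that
$U_1\cap U_2=Q_\Lambda$. Two paths with nonzero summands now form a
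$\frac1{10}$-separated pair $\xi$, and $g(\xi)$ is at least the product of the
summands.

At depth $\Delta/4$ inside $B_1$, \eqref{green} gives
$G_{U_1}(o,\cdot)\ge c\Delta/|o|^2\ge c\,G_D(o,0)$. From depth $\Delta/4$ inside
$B_2$, a walk reaches $\partial D$ within $B_2$ with probability at least $c$. Harnack
chains of bounded length along the tubes carry both bounds to $0$.
\end{proof}

\subsection{Proof of Propositions \ref{qm} and \ref{upto}}\label{sec:qm}

\begin{proof}[Proof of Proposition \ref{qm}]
Fix $\eps$ so small that $\theta=\theta_\eps$ satisfies $2^\kappa\theta\le\frac12$.
Let $L=16r$. Iterating Lemma \ref{step}(ii) up to scale $\Lambda$, and then using
Lemma \ref{top}, we get
\[
\Out_L\le C\sum_{j\ge0:\ 2^jL\le\Lambda}\theta^j\,\Out^\eps_{2^jL}.
\]
Let $\eta'$ be a strand at a scale in $[r,2r]$, with tips $u',v'$. Lemma
\ref{glue}(iii), summed over $\xi$, gives
$f(\eta')\,\Out^\eps_{2^jL}\le C(2^jL/|u'-v'|)^\kappa P(\eta'\prec\gamma)$. Hence
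\begin{equation}\label{outer}
f(\eta')\,\Out_{16r}\le C\big(r/|u'-v'|\big)^\kappa P(\eta'\prec\gamma).
\end{equation}
In particular $P(\eta\prec\gamma)>0$.

A second geometric series removes the dependence on the tips. For
$0\le j\le\log_2r$, let $r_j=r+2^{-j}r$. Let $I_j$ be the contribution to
$\In_{r_j}(\eta)$ of the strands whose tips are at least $\eps2^{-j-1}r$ apart. For
the last value of $j$, every strand qualifies. For the other values, Lemma
\ref{step}(i) gives $\In_{r_j}(\eta)\le I_j+\theta\,\In_{r_{j+1}}(\eta)$. At each
scale, $\sum_{\eta'\succ\eta}P(\eta'\prec\gamma)=P(\eta\prec\gamma)$. So
\eqref{outer} yields
\[
\In_{2r}(\eta)\,\Out_{16r}\le\sum_j\theta^jI_j\,\Out_{16r}
\le C\sum_j\theta^j2^{\kappa j}P(\eta\prec\gamma)\le CP(\eta\prec\gamma).
\]
In the other direction, Lemma \ref{glue}(i) gives
$P(\eta\prec\gamma)\le C\,\In_{4r}(\eta)\,\Out_{8r}$. Since
$\In_{4r}(\eta)\le\In_{2r}(\eta)$ and $\Out_{8r}\le\Out_{16r}$, we obtain (a),
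together with
\begin{equation}\label{doubling}
\In_{4r}(\eta)\asymp\In_{2r}(\eta),\qquad\Out_{8r}\asymp\Out_{16r}.
\end{equation}

For (b), sum Lemma \ref{glue}(ii) over the strands $\eta'\succ\eta$ at scale $2r$ and
the outer pairs at scale $4r$. The resulting bound is
$C(t/r)\In_{2r}(\eta)\,\Out_{4r}$, which is at most $C(t/r)P(\eta\prec\gamma)$ by
(a).

For (c), use \eqref{doubling} and Lemma \ref{step} to choose a universal $\eps'$ with
two properties: $\Out^{\eps'}_{8r}\ge\frac12\Out_{8r}$, and the strands with tips at
least $2\eps'r$ apart make up at least half of $\In_{4r}(\eta)$. Let $\mathcal S$ be
the set of $\eps'$-separated pairs, and sum Lemma \ref{glue}(iii) over these strands.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upto}]
Take $r=\Lambda/16$, and sum Proposition \ref{qm}(a) over the strands $\eta$ at scale
$r$ that contain $0$. By Lemma \ref{top}, the claim holds with
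$J(\Lambda)=\sum_{\eta\ni0}\In_{2r}(\eta)$.
\end{proof}

\section{The ratio limit}\label{sec:five}

Consider two pairs $(R_i,z_i)$, $i=1,2$, each translated so that $z_i$ is the origin.
We attach the index $i$ to the objects of Section \ref{sec:four} that depend on the
domain. Put $p_i=P_i(0\in\gamma)$ and $2^N=\min\{\Lambda_1,\Lambda_2\}/16$.

\subsection{Inner pieces forget the domain}\label{sec:mix}

\begin{prop}\label{mix}
If $k$ and $N-k$ are large, then for every strand $\eta$ at scale $2^k$,
\[
\frac{P_1(\eta\prec\gamma)}{P_2(\eta\prec\gamma)}
=\frac{p_1}{p_2}\big\{1+O\big(2^{-\delta(N-k)}\big)\big\}.
\]
\end{prop}
\begin{proof}
We make the index $i$ random. Let $\mu$ be the measure on pairs $(i,\gamma)$ that
equals $P_i/p_i$ on the $i$th component. Let $\mu_\eta$ be $\mu$ conditioned on
$\eta\prec\gamma$, with expectation $E_\eta$. Put $F=\mathbf 1\{i=1\}$ and
$\rho(\eta)=E_\eta F$. Let $\osc_k$ be the oscillation of $\rho$ over the strands at
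scale $2^k$ if $k\le N$, and set $\osc_k=1$ if $k>N$. We will show that
\begin{equation}\label{osc}
\osc_k\le2^{-\delta(N-k)}\qquad\text{for all large }k.
\end{equation}
This is enough. Indeed, $\mu(i=1\mid0\in\gamma)=\frac12$ is an average of values of
$\rho$ at scale $2^k$, so $|\rho(\eta)-\frac12|\le\osc_k$. The ratio in the statement
equals $(p_1/p_2)\,\rho(\eta)/(1-\rho(\eta))$.

Fix a large $k\le N$ and two strands $\eta,\tilde\eta$ at scale $r=2^k$.

\medskip\noindent{\it Step 1: a common part.}
Let $\xi$ and $\beta$ be the outer pair and the middle part of $\gamma$ at scale $8r$.
Let $\pi_\eta(i,\xi)$ be the $\mu_\eta$-probability of seeing $(i,\xi)$ together with
$\beta\subset Q_{16r}$. By Proposition \ref{qm}(a) and (c),
\[
\pi_\eta(i,\xi)\ge c\,\frac{g_i(\xi)/p_i}{\Out_{8r,1}/p_1+\Out_{8r,2}/p_2}
\qquad\text{for }\xi\in\mathcal S_i .
\]
The right side does not depend on $\eta$, and its total mass is at least $c/2$. Hence
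\[
\sigma:=\sum_{i,\xi}\min\{\pi_\eta(i,\xi),\pi_{\tilde\eta}(i,\xi)\}\ge c_1
\]
for a universal $c_1>0$. Under $\mu_\eta$, define
\[
\phi=\mathbf 1\{\beta\subset Q_{16r}\}\,
\min\Big\{1,\frac{\pi_{\tilde\eta}(i,\xi)}{\pi_\eta(i,\xi)}\Big\}.
\]
Define $\tilde\phi$ under $\mu_{\tilde\eta}$ by exchanging $\eta$ and $\tilde\eta$.
Then
\begin{equation}\label{common}
E_\eta\phi=E_{\tilde\eta}\tilde\phi=\sigma,\qquad
E_\eta[\phi F]=E_{\tilde\eta}[\tilde\phi F].
\end{equation}

\medskip\noindent{\it Step 2: $\phi$ is almost local.}
Let $\mathcal F_j$ be generated by $\eta_{2^jr}$ if $k+j\le N$, and let it be the full
$\sigma$-field otherwise. Put $\phi_j=E_\eta[\phi\mid\mathcal F_j]$. We claim that
\begin{equation}\label{local}
E_\eta|\phi-\phi_j|\le C2^{-j/2}\qquad\text{for }j\ge10 .
\end{equation}
We may assume $k+j\le N$. Let $s=2^jr$ and $t=2^{\lfloor j/2\rfloor}r$. Write
$W_\eta(A)$ for the sum of $w_A(\lambda^\circ)$ over the SAPs
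$\lambda\subset Q_{16r}$ from $a$ to $b$ with $\eta\prec\lambda$, where $a,b$ are the
tips of $\xi$. By \eqref{prod} and \eqref{law},
\[
\frac{\pi_{\tilde\eta}(i,\xi)}{\pi_\eta(i,\xi)}
=\frac{\mu(\eta\prec\gamma)}{\mu(\tilde\eta\prec\gamma)}\cdot
\frac{W_{\tilde\eta}(D_i\setminus\xi)}{W_\eta(D_i\setminus\xi)}.
\]
By Lemma \ref{loops}, replacing $D_i\setminus\xi$ by $Q_t\setminus\xi$ multiplies this
ratio by $1+O(r/t)$. So $\phi$ is within $Cr/t$ of a $[0,1]$-valued function of
$\beta$ and $\xi\cap Q_t$. Both $\beta$ and $\xi\cap Q_t$ can be read off from
$\eta_s$, unless $\gamma\setminus\eta_s$ meets $Q_t$. Conditioning on $i$ and
$\eta_{s/2}$, we see from Proposition \ref{qm}(b) that this exception has probability
at most $Ct/s$. Thus $\phi$ is within $C(r/t+t/s)$, in $L^1(\mu_\eta)$, of an
$\mathcal F_j$-measurable variable. This proves \eqref{local}.

\medskip\noindent{\it Step 3: contraction.}
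The variable $\rho_j=E_\eta[F\mid\mathcal F_j]$ equals $\rho(\eta_{2^jr})$ if
$k+j\le N$, and equals $F$ otherwise. So it takes values in an interval of length
$\osc_{k+j}$ that does not depend on $\eta$. For $m\ge10$, write
$\phi=\phi_m+\sum_{j\ge m}(\phi_{j+1}-\phi_j)$, a finite sum. Then
\[
\rho(\eta)=E_\eta[\phi F]+E_\eta[(1-\phi_m)\rho_m]
-\sum_{j\ge m}E_\eta[(\phi_{j+1}-\phi_j)\rho_{j+1}].
\]
Subtract the same identity for $\tilde\eta$. The first terms cancel by
\eqref{common}. The second terms differ by at most $(1-\sigma)\osc_{k+m}$, because
$1-\phi_m$ and $1-\tilde\phi_m$ are nonnegative with the same mean $1-\sigma$. Since
$\phi_{j+1}-\phi_j$ has mean zero, \eqref{local} bounds the $j$th term of each sum by
$C2^{-j/2}\osc_{k+j+1}$. Therefore
\[
\osc_k\le(1-c_1)\,\osc_{k+m}+C_1\sum_{j\ge m}2^{-j/2}\,\osc_{k+j+1},
\]
where $C_1$ does not depend on $m$. Choose $m$ with
$C_1\sum_{j\ge m}2^{-j/2}\le c_1/2$, and then $\delta>0$ so small that
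\[
(1-c_1)2^{\delta m}+C_1\sum_{j\ge m}2^{-j/2}2^{\delta(j+1)}\le1 .
\]
Inequality \eqref{osc} is trivial for $k>N$, and it now follows by downward induction
on $k$.
\end{proof}

\subsection{Proof of Proposition \ref{ratio}}

\begin{proof}[Proof of Proposition \ref{ratio}]
In this proof constants may depend on $q$. Let $k=\lfloor(q/2)\log_2r\rfloor$, so that
$2^kr\le Cr^{-q/2}2^N$. For $0\le j\le k$, let $\nu_i(j)$ be the $P_i$-expected number
of strands of $\gamma$ at scale $2^jr$ that meet $V$. Summing Proposition \ref{mix}
over the strands that meet $V$ gives
\[
\frac{\nu_1(k)}{\nu_2(k)}=\frac{p_1}{p_2}\big\{1+O(r^{-\delta})\big\}.
\]
Fix $i$ and put $y_j=\nu_i(j)/P_i(\gamma\cap V\ne\emptyset)$. It remains to show that
$y_k=1+O(r^{-q/4})$.

Distinct strands of $\gamma$ at the same scale have disjoint interiors, so
$1\le y_j\le|V|\le8r^3$. Suppose that at least two strands of $\gamma$ at scale
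$2^{j+1}r$ meet $V$. Then each of them contains a strand $\eta$ at scale $2^jr$ that
meets $V$, and for which $\gamma\setminus\eta_{2^{j+1}r}$ meets $Q_r$. By Proposition
\ref{qm}(b),
\[
y_{j+1}\le1+C2^{-j}y_j .
\]
For $j\ge k/2$, the coefficient $C2^{-j}$ is at most $Cr^{-q/4}$. Iterating over the
last $M=\lceil12/q\rceil+1$ values of $j<k$, we obtain for sufficiently large $r$
\[
1\le y_k\le1+Cr^{-q/4}+8r^3\big(Cr^{-q/4}\big)^M=1+O(r^{-q/4}).
\]
This proves Proposition \ref{ratio}, and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
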